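\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Apl}{A_{PL}}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\begin{document}

\begin{center}
{\Large\bf The rational homotopy type of a blow-up\\ beyond the stable case}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $f\colon V\to W$ be an embedding of closed oriented manifolds with complex normal bundle. We give an algebraic model of the blow-up $\wt W$ that is valid in all dimensions. We then find the exact range in which a model of $f$ and the Chern classes determine a model of $\wt W$. If $H^i(W,V;\BQ)=0$ for $i\le c$, they do so when $\dim W\ge 2(\dim V-c)+2$. In every other case of codimension at least four there are counterexamples with $V$ a sphere. In particular, the bound $\dim W\geq 2\dim V+3$ of Lambrechts and Stanley improves to $\dim W\ge 2\dim V$, and to $\dim W\ge2\dim V+2$ if their hypothesis on $H^1(f)$ is dropped.
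\end{abstract}

\noindent AMS classification: 55P62, 57R40, 55S30, 53D05

\section{Introduction}

Let $f\colon V\to W$ be an embedding of closed oriented manifolds of dimensions $m$ and $n=m+2k$. A complex structure on the normal bundle $\nu$ allows one to form the blow-up $\wt W$ of $W$ along $V$. McDuff \cite{McD} obtained simply connected symplectic manifolds without K\"ahler structure in this way, and Massey products in such blow-ups were found by Babenko and Taimanov \cite{BT} and by Rudyak and Tralle \cite{RT}. The cohomology ring of $\wt W$ is known in all dimensions; see Duan and Li \cite{DL}.

The rational homotopy type is a finer invariant. Lambrechts and Stanley \cite{LS3} built a commutative differential graded algebra (CDGA) model of $\wt W$ from a model of $f$ and the Chern classes of $\nu$. They assumed that $V$ and $W$ are connected, that $H^1(f;\BQ)$ is injective, and that $n\ge 2m+3$. They also showed that some restriction is needed \cite{LS2}. We know of no later extension of their range. Two problems remain: to describe $\wt W$ in general, and to decide exactly when $f$ and the Chern classes suffice. This paper solves both.

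Let $\phi\colon R\to Q$ be a CDGA map and let $\phi^!\colon Q\to R$ be an $R$-linear chain map of degree $2k$. We call this a \emph{Gysin algebra} if the self-intersection formula
\begin{equation}\label{self}
\phi\phi^!(q)=e\,q,\qquad\text{where } e=\phi\phi^!(1),
\end{equation}
holds on the nose for all $q\in Q$. Every embedding has a Gysin algebra, defined by a Thom form. Any weakly equivalent Gysin algebra is called a \emph{Gysin model} of the embedding.

\begin{thm}[Theorem \ref{alldim}]\label{A}
Let $(R,Q,\phi,\phi^!)$ be a Gysin model of the embedding, and let $\gamma_i\in Q^{2i}$ be cocycles representing $c_i(\nu)$. With no hypothesis on dimensions or connectivity, $\wt W$ has the CDGA model
$$R\oplus Qx\oplus\dots\oplus Qx^{k-1},\qquad qx^k=-\phi^!(q)-\sum_{i=1}^{k-1}q\gamma_ix^{k-i},$$
where $|x|=2$ and $dx=0$.
\end{thm}

A Gysin model can contain more information than the homotopy class of $f$. Our main result says exactly when that information is superfluous. Call $f$ \emph{rationally $c$-connected} if $H^i(W,V;\BQ)=0$ for $i\le c$. For $k=1$ the blow-up is $W$ itself, so we state the result for $k\ge2$.

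\begin{thm}[Theorems \ref{main} and \ref{sharp}]\label{B}
Let $k\ge2$, let $m,c\ge0$, and put $n=m+2k$.
\begin{enumerate}
\item[(i)] Suppose that
\begin{equation}\label{range}
n\ge 2(m-c)+2
\end{equation}
and that $f$ is rationally $c$-connected. Then a model of $\wt W$ can be constructed from any model of $f$, the orientation classes and the rational Chern classes of $\nu$. Moreover, the formula of Theorem \ref{A} is valid for every model $\phi$ of $f$ and every shriek map $\phi^!$ satisfying \eqref{self}.
\item[(ii)] Suppose that \eqref{range} fails. Then there are a $c$-connected closed oriented $n$-manifold $W$ and two nullhomotopic, rationally $c$-connected embeddings $S^m\to W$ with trivial complex normal bundles, such that one blow-up is formal and the other is not.
\end{enumerate}
\end{thm}

Throughout, $W$ is connected, so $c=0$ is always allowed and gives the range $n\ge2m+2$. If $V$ is connected and $H^1(f;\BQ)$ is injective, we may take $c=1$ and obtain $n\ge 2m$. In particular, \emph{if $W$ is simply connected, $V$ is connected and $\dim W\ge2\dim V$, then the rational homotopy type of $\wt W$ is determined by a model of $f$, the orientations and the Chern classes. This fails for $\dim W=2\dim V-1$.} When $2c\ge m$, as in the Lefschetz hyperplane theorem, \eqref{range} holds in every codimension.

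The proof also applies to the complement $W\setminus V$. Lambrechts and Stanley \cite{LS1} determined its rational homotopy type, for arbitrary Poincar\'e embeddings, under the unknotting condition $c\ge 2m-n+2$. For submanifolds of even codimension we need only $2c\ge2m-n+2$, and we also determine how the complement is glued to the tubular neighbourhood (Corollary \ref{square}).

Several ingredients come from earlier work. Chain-level shriek maps, the product on their mapping cones, and the description of the model of $\wt W$ as a pullback are due to Lambrechts and Stanley \cite{LS1,LS3}. The relation \eqref{key} below is the classical key formula; see \cite[Section 4]{DL}. The procedure of Section \ref{fill} is modelled on Kreck's modified surgery \cite{Kr} and on the treatment of orphans in \cite{LS4}. The use of linking numbers to detect Massey products goes back to Massey; see \cite{MM} for a recent instance concerning resolutions. Products in the complement are used to detect knotting in \cite[Section 9]{LS1}.

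\subsection{Contents}
\noindent 1) Introduction\\
2) Outline of the construction\\
3) Conventions and standard facts\\
4) Gysin algebras and the complement\\
5) A model of the blow-up in all dimensions\\
6) Poincar\'e fillings\\
7) Uniqueness of the Gysin model\\
8) Optimality of the range\\
9) Applications

\section{Outline of the construction}\label{outline}

Identify a closed tubular neighbourhood $T$ of $V$ with the disc bundle of $\nu$, and let $B$ be the closure of $W\setminus T$. Let $\lambda$ be the tautological line bundle over the projective bundle $P\nu$, and let $\wt T$ be its disc bundle. The map $\pi\colon\wt T\to T$ that forgets the line is a homeomorphism on the boundaries. Thus
$$W=T\cup_{\bd T}B,\qquad \wt W=\wt T\cup_{\bd T}B,$$
and $\pi$ extends by the identity to the blow-down map $\tilde\pi\colon\wt W\to W$.

A form on $T$ that vanishes on $\bd T$ extends by zero to $W$. Multiplying by a Thom form and extending gives a shriek map that satisfies \eqref{self} exactly. A Thom form of $\lambda$ extends in the same way, and the two forms give a direct map from our model to the forms on $\wt W$. This will prove Theorem \ref{A}.

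For Theorem \ref{B}(i), we view a Gysin algebra as a factorization
$$R\otimes\Lambda z\longrightarrow C\longrightarrow Q\otimes\Lambda z,\qquad |z|=2k-1,$$
in which the second map models $\bd T\to B$. The outer algebras depend only on $f$ and the orientations. The cone of the first map has no cohomology below degree $2k-1+c$, and \eqref{range} says precisely that this degree is at least $n/2$. From there on, Lefschetz duality dictates how to build $C$. Starting from $R\otimes\Lambda z$ instead of $R$ is what doubles the contribution of $c$.

For Theorem \ref{B}(ii), we construct a knot whose complement has a nontrivial Massey product. A model of the complement is a retract of a model of a circle bundle over $\wt W$, and this allows us to transfer the obstruction to $\wt W$.

\section{Conventions and standard facts}\label{conv}

Coefficients are rational. CDGAs are nonnegatively graded, and the zero algebra is allowed. We write $\Apl$ for Sullivan's functor, and $\Apl(X,Y)$ for the kernel of the surjection $\Apl(X)\to\Apl(Y)$ when $Y\subset X$. A \emph{model} of a space, map or square is a diagram joined to its image under $\Apl$ by a chain of quasi-isomorphisms. We fix the chain and use it to identify cohomology groups.

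The manifold $W$ is closed, connected and oriented. The closed submanifold $V$ is nonempty and of codimension $2k\ge2$, and it may be disconnected. It is oriented by $W$ and $\nu$. Evaluation on the fundamental classes is written $\int_W$ and $\int_V$. The Gysin map $f^!\colon H^*(V)\to H^{*+2k}(W)$ is the unique $H^*(W)$-linear map with $\int_Wf^!(q)=\int_Vq$.

We use the following facts; see \cite{BG,FHT}.
\begin{enumerate}
\item[(F1)] Pullbacks of CDGAs with one surjective leg preserve quasi-isomorphisms. For the two decompositions of Section \ref{outline}, the map $\Apl(X\cup Y)\to\Apl(X)\times_{\Apl(X\cap Y)}\Apl(Y)$ is a quasi-isomorphism.
\item[(F2)] Adjoining a free generator whose differential is a given cocycle preserves quasi-isomorphisms. Up to isomorphism, the result depends only on the class of the cocycle.
\item[(F3)] Every CDGA map is weakly equivalent to a surjection $\phi$ between cofibrant CDGAs. If $\phi_1$ is a surjection weakly equivalent to $\phi$, there is a quasi-isomorphism of arrows $\phi\to\phi_1$ that induces the same maps in cohomology as the given chain.
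\end{enumerate}
For (F3), give the category of arrows the model structure with objectwise cofibrations and weak equivalences \cite[Theorem 5.1.3]{Ho}. Then $\phi$ is cofibrant and $\phi_1$ is fibrant.

\section{Gysin algebras and the complement}\label{gysin}

This section uses only the orientation of $\nu$. We attach a Gysin algebra to the embedding, derive from it a model of $\bd T\to B$, and show how to reverse the second step.

\subsection{The Gysin algebra of an embedding}

A Gysin algebra $\G=(R,Q,\phi,\phi^!)$ was defined in the introduction. Here $R$-linearity means that $\phi^!(\phi(r)q)=r\phi^!(q)$. A morphism of Gysin algebras is a pair of CDGA maps commuting with $\phi$ and $\phi^!$. It is a quasi-isomorphism if both maps are.

Choose a cocycle $\tau\in\Apl^{2k}(T,\bd T)$ representing the Thom class. Define $\G(f)$ by
$$R=\Apl(T)\times_{\Apl(\bd T)}\Apl(B),\quad Q=\Apl(T),\quad \phi(a,b)=a,\quad\phi^!(q)=(\tau q,0).$$
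This is a Gysin algebra with $e=\tau$. The map $\phi$ is a surjective model of $f$, and $\phi^!$ induces $f^!$.

\begin{defin}
A \emph{Gysin algebra over $f$} is a Gysin algebra in which $\phi$ is a model of $f$ and $\phi^!$ is a \emph{shriek map}, that is, induces $f^!$. It is a \emph{Gysin model of the embedding} if it is joined to $\G(f)$ by a chain of quasi-isomorphisms of Gysin algebras that respects the identifications with $H^*(W)$ and $H^*(V)$.
\end{defin}

\subsection{The complement}

For a Gysin algebra $\G$ and a generator $z$ of degree $2k-1$, put
$$D(\G)=(Q\otimes\Lambda z,\ dz=e),\qquad C(\G)=R\oplus zQ.$$
In $C(\G)$, the algebra $R$ acts on $zQ$ through $\phi$, the product of two elements of $zQ$ is zero, and $d(zq)=\phi^!(q)-z\,dq$. The Leibniz rule for $r\cdot zq$ is the linearity of $\phi^!$. For $zq\cdot zq'$ it reads $\phi\phi^!(q)\,q'=q\,\phi\phi^!(q')$, which follows from \eqref{self}. So $C(\G)$ is a CDGA, and $r+zq\mapsto\phi(r)+zq$ is a CDGA map $C(\G)\to D(\G)$. Both constructions preserve quasi-isomorphisms.

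\begin{lemma}\label{compl}
If $\G$ is a Gysin model of the embedding, then the square
$$\begin{array}{ccc}R&\to&Q\\ \downarrow&&\downarrow\\ C(\G)&\to&D(\G)\end{array}
\qquad\text{is a model of}\qquad
\begin{array}{ccc}W&\leftarrow&T\\ \uparrow&&\uparrow\\ B&\leftarrow&\bd T.\end{array}$$
\end{lemma}
\begin{proof}
We may take $\G=\G(f)$. Restricting forms and killing $zQ$ gives compatible surjections $C(\G)\to\Apl(B)$ and $D(\G)\to\Apl(\bd T)$. Each kernel is the cone of multiplication by $\tau$, as a map $\Apl(T)\to\Apl(T,\bd T)$. It is acyclic by the Thom isomorphism.
\end{proof}

\begin{lemma}\label{dual}
Let $\G$ be a Gysin algebra over $f$ with $\phi$ surjective. Then $K=\ker\phi$ is the kernel of $C(\G)\to D(\G)$, and the pairing
$$H^i(K)\otimes H^{n-i}(C(\G))\to H^n(K)\xrightarrow{\int_W}\BQ$$
is perfect for all $i$.
\end{lemma}
\begin{proof}
The first claim is clear. Choose a linear form $\int$ on $R^n$ that kills boundaries and induces $\int_W$. Pair $R$ with $R$ by $\int rr'$, pair $Q$ with $Q$ by $\int\phi^!(qq')$, and pair $K$ with $C(\G)$ by $(y,r+zq)\mapsto\int yr$. The first two pairings are perfect in cohomology.

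These pairings map the long exact sequence of $K\to R\to Q$ to the dual of that of $R\to C(\G)\to zQ$. Two of the three squares commute by the definitions and the linearity of $\phi^!$. For the third, suppose that $\phi(r')$ and $r+zq$ are cocycles. Then $dr=-\phi^!(q)$, so $\int dr'\cdot r=\pm\int\phi^!(\phi(r')q)$, and this square commutes up to sign. Apply the five lemma.
\end{proof}

\subsection{Recovering the Gysin algebra}\label{gamma}

Let $Q$ be a CDGA, let $e\in Q^{2k}$ be a cocycle, and put $D=(Q\otimes\Lambda z,\ dz=e)$. Let $C\to D$ be any CDGA map. With a cocycle generator $t$ of degree $2k$, set
$$Q^\sharp=(Q\otimes\Lambda(t,z),\ dz=e-t),\qquad R^\sharp=Q^\sharp\times_DC,$$
where $Q^\sharp\to D$ kills $t$. The inclusion $Q\to Q^\sharp$ is a quasi-isomorphism. The projection $R^\sharp\to Q^\sharp$ and the map $q\mapsto(tq,0)$ form a Gysin algebra, which we denote by $\Gamma(C\to D)$.

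This construction is natural in the following sense. Suppose that $\beta\colon Q\to Q_1$ satisfies $\beta(e)=e_1+db$. Extend $\beta$ to $D\to D_1$ and to $Q^\sharp\to Q_1^\sharp$ by $z\mapsto z+b$ and $t\mapsto t$. A map $C\to C_1$ over $D\to D_1$ then induces a morphism $\Gamma(C\to D)\to\Gamma(C_1\to D_1)$. By (F1), it is a quasi-isomorphism if $\beta$ and $C\to C_1$ are.

\begin{lemma}\label{recover}
For every Gysin algebra $\G$ there is a quasi-isomorphism $\Gamma(C(\G)\to D(\G))\to\G$ that is left inverse to the inclusions of $R$ and $Q$. Consequently, $\G$ is weakly equivalent to a Gysin algebra with $\phi$ surjective.
\end{lemma}
\begin{proof}
Here $R^\sharp=R\oplus Q\otimes\Lambda^+(t,z)$, with $d(zq)=\phi^!(q)-tq-z\,dq$. Define $Q^\sharp\to Q$ by $t\mapsto e$ and $z\mapsto0$. Define $R^\sharp\to R$ to be the identity on $R$, zero on multiples of $z$, and $t^iq\mapsto\phi^!(e^{i-1}q)$ for $i\ge1$. This map is multiplicative because $\phi^!(q)\phi^!(q')=\phi^!(eqq')$. Inspection shows that the two maps commute with $d$, $\phi$ and $\phi^!$. The complex $R^\sharp/R$ is acyclic, as one sees by filtering by powers of $t$. This proves the first claim.

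For the second, factor $C(\G)\to D(\G)$ as a quasi-isomorphism followed by a surjection, and apply $\Gamma$.
\end{proof}

\section{A model of the blow-up in all dimensions}

From now on $\nu$ is complex. We define the model in two equivalent forms and then map it to the forms on $\wt W$.

\subsection{Description of the model}

Let $\G$ be a Gysin algebra and let $\gamma_i\in Q^{2i}$, for $1\le i<k$, be cocycles. With a cocycle generator $x$ of degree $2$, put
$$\gamma(x)=x^k+\gamma_1x^{k-1}+\dots+\gamma_{k-1}x,\qquad P=(Q\otimes\Lambda(x,z),\ dz=e+\gamma(x)).$$
Killing $x$ gives a surjection $P\to D(\G)$. Define
$$\B(\G,\gamma)=C(\G)\times_{D(\G)}P=R\oplus Q\otimes\Lambda^+(x,z).$$
In this CDGA we have $d(zq)=\phi^!(q)+\gamma(x)q-z\,dq$. When $\phi\phi^!=0$, it is the CDGA of \cite{LS3}.

By (F1), $\B$ preserves quasi-isomorphisms of Gysin algebras. Up to isomorphism under $R$, it depends only on the classes of the $\gamma_i$. Indeed, replacing $\gamma_i$ by $\gamma_i+d\eta_i$ is compensated by the substitution $z\mapsto z+\sum\eta_ix^{k-i}$.

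Let $Z=zQ[x]$. Modulo $Z$, the element $d(zx^jq)$ equals $x^{k+j}q$ plus terms with lower powers of $x$. Hence $Z\cap dZ=0$, and $Z\oplus dZ$ is an acyclic differential ideal. The quotient is the CDGA
$$\overline\B(\G,\gamma)=R\oplus Qx\oplus\dots\oplus Qx^{k-1}$$
of Theorem \ref{A}. The displayed decomposition is one of complexes.

\subsection{Comparison with the blow-up}

\begin{thm}\label{alldim}
Let $\G$ be a Gysin model of the embedding and let $\gamma_i$ represent $c_i(\nu)$. Then $R\to\B(\G,\gamma)$ and $R\to\overline\B(\G,\gamma)$ are models of $\tilde\pi\colon\wt W\to W$.
\end{thm}
\begin{proof}
By the invariance just noted, we may take $\G=\G(f)$. Put
$$\wt R=\Apl(\wt T)\times_{\Apl(\bd T)}\Apl(B).$$
By (F1), the map $(\pi^*,\mathrm{id})\colon R\to\wt R$ is a model of $\tilde\pi$.

Let $\xi\in\Apl^2(\wt T,\bd T)$ be a cocycle representing minus the Thom class of $\lambda$. Its image in $H^2(\wt T)=H^2(P\nu)$ is $a=-c_1(\lambda)$. The pullback of $\nu$ to $P\nu$ splits as $\lambda\oplus\lambda^\perp$. So $\pi^*[\tau]$ is the product of the Thom class of $\lambda$ and the Euler class $c_{k-1}(\lambda^\perp)=\sum_{i=0}^{k-1}c_i(\nu)a^{k-1-i}$. Thus there is $\zeta\in\Apl^{2k-1}(\wt T,\bd T)$ with
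\begin{equation}\label{key}
d\zeta=\pi^*\tau+\xi^k+\sum_{i=1}^{k-1}\pi^*(\gamma_i)\xi^{k-i}.
\end{equation}
Extend $R\to\wt R$ to $\Phi\colon\B(\G,\gamma)\to\wt R$ by
$$\Phi(q\,x^iz^j)=(\pi^*(q)\,\xi^i\zeta^j,\,0)\qquad\text{for }(i,j)\neq(0,0).$$
This map is multiplicative, and it commutes with the differentials by \eqref{key}.

Both algebras surject onto $\Apl(B)$, compatibly with $\Phi$. The kernels are
$$L=\Apl(T,\bd T)\oplus Q\otimes\Lambda^+(x,z)\qquad\text{and}\qquad\Apl(\wt T,\bd T).$$
Consider the subcomplex $L_0=Qx\oplus\dots\oplus Qx^k$ of $L$. The quotient $L/L_0$ has an increasing filtration whose first layer is $\Apl(T,\bd T)\oplus zQ$ and whose other layers are $x^{k+j}Q\oplus zx^jQ$ for $j\ge1$. The first layer is the cone of the Thom quasi-isomorphism, and the others are cones of identities. So $L_0\to L$ is a quasi-isomorphism.

By the Leray--Hirsch theorem and the Thom isomorphism for $\lambda$, the $H^*(V)$-module $H^*(\wt T,\bd T)$ is free on $[\xi],\dots,[\xi]^k$. So $\Phi$ is a quasi-isomorphism on $L_0$, hence on $L$, and hence on $\B(\G,\gamma)$.
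\end{proof}

Taking cohomology recovers the known formula for the ring $H^*(\wt W)$. It is $\overline\B$ applied to the Gysin algebra $(H^*(W),H^*(V),f^*,f^!)$ and the Chern classes.

\section{Poincar\'e fillings}\label{fill}

This section is purely algebraic. We show that a Poincar\'e pair of CDGAs can be reconstructed from an approximation that is correct up to the middle dimension.

Fix $n\ge1$ and put $h=\lceil n/2\rceil$. Let $\rho\colon A\to D$ be a surjection of CDGAs with kernel $I$, and let $\eps$ be a linear form on $H^n(I)$. The \emph{radical} is
$$Y^i=\{y\in H^i(I):\ \eps(y\cdot H^{n-i}(A))=0\}.$$

\begin{defin}
A \emph{filling} of $(\rho,\eps)$ is a factorization $A\xrightarrow{g}C\to D$ of $\rho$, together with a linear form $\eps_C$ on $H^n(J)$, where $J=\ker(C\to D)$, such that:
\begin{enumerate}
\item[(P1)] $H^*(C)$ is finite dimensional, $H^0(C)=\BQ$, and $\eps_C$ gives a perfect pairing $H^i(J)\otimes H^{n-i}(C)\to\BQ$ for all $i$;
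\item[(P2)] $H^*(I)\to H^*(J)$ is surjective and $\eps_Cg=\eps$.
\end{enumerate}
The filling is \emph{$j$-connected} if $H^i(I)\to H^i(J)$ is injective for $i\le j$.
\end{defin}

The cones of $I\to J$ and $A\to C$ have the same cohomology. So, for a $j$-connected filling,
\begin{equation}\label{conn}
H^i(A)\to H^i(C)\text{ is bijective for }i<j\text{ and injective for }i=j.
\end{equation}

An \emph{elementary step of degree $j$} is the following operation. Choose a cocycle $y\in I$ representing a nonzero element of $Y^{j+1}$. Form $A'=A\otimes\Lambda u$ with $du=y$, and extend $\rho$ by $\rho'(u)=0$. Then choose any linear form $\eps'$ on $H^n(I')$ that pulls back to $\eps$, where $I'=\ker\rho'$.

\begin{lemma}\label{step}
Let $j\ge h$ and let $C$ be a $j$-connected filling of $(\rho,\eps)$.
\begin{enumerate}
\item[(i)] $Y^{j+1}$ is the kernel of $H^{j+1}(I)\to H^{j+1}(J)$.
\item[(ii)] In an elementary step of degree $j$, a form $\eps'$ exists. For every choice of $\eps'$, the map $g$ extends to $A'$ so that $(C,\eps_C)$ is a $j$-connected filling of $(\rho',\eps')$.
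\end{enumerate}
\end{lemma}
\begin{proof}
Since $n-j-1<j$, part (i) follows from \eqref{conn}, (P1) and (P2).

By (i), we have $g(y)=dv$ for some $v\in J^j$. Each such $v$ defines an extension $g_v$ over $D$ with $g_v(u)=v$. The form $\eps_Cg_v$ is one possible $\eps'$. The complex $I'/I=A\otimes\Lambda^+u$ vanishes below degree $j$, and its cohomology in degree $j$ is spanned by $u$, since $H^0(A)=\BQ$. As $[y]\ne0$, the map $H^i(I)\to H^i(I')$ is bijective for $i\le j$. It therefore remains only to choose $v$ so that $\Delta_v=\eps'-\eps_Cg_v$ is zero.

The form $\Delta_v$ vanishes on cocycles of $I$. Since $2j\ge n$, every cocycle of degree $n$ in $I'$ can be written
$$w=w_0+ua+\ell u^2,\qquad w_0\in I,\quad a\in A^{n-j},\quad\ell\in\BQ,\quad da=-2\ell y.$$
Here we take $\ell=0$ unless $n=2j$ and $j$ is even. For a cocycle $\kappa\in J^j$ we have
\begin{equation}\label{change}
\Delta_{v+\kappa}(w)=\Delta_v(w)-\eps_C\big[\kappa\,(g(a)+2\ell v)+\ell\kappa^2\big].
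\end{equation}

First consider the cocycles with $\ell=0$. If $a=db$, then $w-(-1)^jd(ub)$ lies in $I$. So $\Delta_v(w)$ depends only on $[a]\in H^{n-j}(A)$, and it does so linearly. By \eqref{conn}, $H^{n-j}(A)$ injects into $H^{n-j}(C)$. By (P1) and \eqref{change}, we can therefore change $v$ so that $\Delta_v$ vanishes on all these cocycles.

Now suppose that there is a cocycle $w$ with $\ell=1$, so that $n=2j$. We claim that the class of the cocycle $g(a)+2v$ is not in $gH^j(A)$. Otherwise, projecting to $D$ gives a cocycle $a'\in A$ and an element $b\in A$ with $a-a'-db\in I$. This element is a primitive of $-2y$ in $I$, which contradicts $[y]\neq0$.

By (P1) there is thus a cocycle $\kappa\in J^j$, orthogonal to $gH^j(A)$, with $\eps_C[\kappa(g(a)+2v)]=\Delta_v(w)$. By (P2), $[\kappa]$ comes from $H^j(I)$. Its image in $H^j(C)$ therefore lies in $gH^j(A)$, and so $\eps_C[\kappa^2]=0$. By \eqref{change}, $\Delta_{v+\kappa}$ vanishes on $w$ and still vanishes on the cocycles with $\ell=0$. Hence it is zero.
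\end{proof}

\begin{thm}\label{filling}
Suppose that $(\rho,\eps)$ has an $h$-connected filling. Then elementary steps, which use only $(\rho,\eps)$, produce a factorization $A\to\overline A\to D$ with the following property. For every $h$-connected filling $C$, the map $A\to C$ extends to a quasi-isomorphism $\overline A\to C$ over $D$.
\end{thm}
\begin{proof}
We treat $j=h,h+1,\dots$ in turn. A \emph{round} consists of well-ordering the current radical $Y^{j+1}$ and performing an elementary step on each of its elements whose image is still nonzero, taking unions at limit stages. Perform a sequence of rounds indexed by the natural numbers, take the union, and pass to $j+1$.

Let $C$ be any filling that is $j$-connected at the start of stage $j$. By Lemma \ref{step}(ii), it remains a $j$-connected filling throughout the stage, since the conditions pass to increasing unions. By Lemma \ref{step}(i), elements of the radical stay in the radical as the algebra grows, so the steps are legitimate. An element of $\ker(H^{j+1}(I)\to H^{j+1}(J))$ at the end of the stage would come from the kernel after some finite round, and it would have been killed in the next round. So $C$ is then $(j+1)$-connected.

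Let $\overline A$ be the union over all $j$. The map $\overline A\to C$ is a quasi-isomorphism on the kernels of the surjections to $D$. Hence it is a quasi-isomorphism.
\end{proof}

\section{Uniqueness of the Gysin model}\label{uniq}

In this section $f$ is rationally $c$-connected and \eqref{range} holds. Equivalently,
\begin{equation}\label{range2}
2k-1+c\ge h=\lceil n/2\rceil.
\end{equation}
We construct a Gysin algebra from a model of $f$ and compare it with all other Gysin algebras over $f$.

\subsection{The construction}

Start with any model of $f$. By (F3), replace it with a surjection $\phi\colon R\to Q$ of cofibrant CDGAs, and let $K=\ker\phi$. Choose a cocycle $\theta\in R^{2k}$ representing $f^!(1)$, and set
$$A=(R\otimes\Lambda z,\ dz=\theta),\qquad D=(Q\otimes\Lambda z,\ dz=\phi(\theta)).$$
The surjection $\rho\colon A\to D$ has kernel $I=K\oplus zK$. Let $\delta\colon H^{n-1}(D)\to H^n(I)$ be its connecting map. Choose a linear form $\eps$ on $H^n(I)$ such that
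\begin{enumerate}
\item[(a)] $\eps[y]=\int_W[y]$ for every cocycle $y\in K^n$;
\item[(b)] $\eps\delta[q_0+zq]=\int_V[q]$ for every cocycle $q_0+zq\in D^{n-1}$.
\end{enumerate}

\begin{lemma}\label{compare}
Forms $\eps$ satisfying (a) and (b) exist. Fix one, and let $\G_1=(R_1,Q_1,\phi_1,\phi_1^!)$ be a Gysin algebra over $f$ with $\phi_1$ surjective. Then $(\rho,\eps)$ has an $h$-connected filling $C$ that admits a quasi-isomorphism $C\to C(\G_1)$, covering a quasi-isomorphism $D\to D(\G_1)$ of the form described in Section \ref{gamma}.
\end{lemma}
\begin{proof}
Write $C_1=C(\G_1)$, $D_1=D(\G_1)$ and $K_1=\ker\phi_1$. By (F3) there is a quasi-isomorphism $(\alpha,\beta)\colon\phi\to\phi_1$ respecting the identifications in cohomology. Choose $a\in R_1^{2k-1}$ with $\alpha(\theta)=\phi_1^!(1)+da$. Extend $\alpha$ to $A\to C_1$ by $z\mapsto z+a$, and extend $\beta$ to $D\to D_1$ by $z\mapsto z+\phi_1(a)$. The latter map is a quasi-isomorphism by (F2).

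Put $C=C_1\times_{D_1}D$. Then $\rho$ factors through $C$, the map $C\to C_1$ is a quasi-isomorphism, and the kernel $J$ of $C\to D$ is $K_1$. Let $\eps_C=\int_W$. Condition (P1) follows from Lemma \ref{dual}. Since $z\cdot K_1=0$ in $C_1$, the map $I\to J$ is
\begin{equation}\label{IJ}
y_0+zy\longmapsto\alpha(y_0)+a\,\alpha(y).
\end{equation}
Its restriction $K\to K_1$ is a quasi-isomorphism. So $H^i(I)\to H^i(J)$ is onto, and its kernel is isomorphic to $H^i(I/K)=H^{i-2k+1}(W,V)$. By \eqref{range2}, this kernel vanishes for $i\le h$. Thus $C$ is an $h$-connected filling of $(\rho,\eps_a)$, where $\eps_a$ is the pullback of $\eps_C$ along \eqref{IJ}.

The form $\eps_a$ clearly satisfies (a). To check (b), lift a cocycle $q_0+zq\in D_1^{n-1}$ to $r_0+zq\in C_1$. The differential of the lift is $dr_0+\phi_1^!(q)$, and $\int_W$ takes the value $\int_V[q]$ on its class. The map $D\to D_1$ acts on the coefficient of $z$ by $\beta$, so (b) follows. Taking $\G_1=\G(f)$ proves that forms satisfying (a) and (b) exist.

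It remains to arrange that $\eps_a=\eps$. The map $H^n(I)\to H^{m+1}(K)$, $[y_0+zy]\mapsto[y]$, is onto because $H^{n+1}(K)=0$. By (a), the difference $\eps-\eps_a$ factors through it. Since $H^n(Q)=0$, every cocycle $q\in Q^m$ can be completed to a cocycle $q_0+zq$ of $D$. So, by (b), the resulting form on $H^{m+1}(K)$ vanishes on the image of $H^m(Q)$. Since $H^{m+1}(Q)=0$, it therefore descends to $H^{m+1}(R)=H^{m+1}(W)$. Poincar\'e duality in $W$ now gives a cocycle $b\in R_1^{2k-1}$ with
$$(\eps-\eps_a)[y_0+zy]=\int_W[b\,\alpha(y)].$$
By \eqref{IJ} we have $\eps=\eps_{a+b}$. Replace $a$ by $a+b$.
\end{proof}

Theorem \ref{filling} therefore applies to $(\rho,\eps)$ and produces $\overline A\to D$. Put
$$\G_\phi=\Gamma(\overline A\to D).$$
This Gysin algebra has been built from $\phi$ and the orientation classes alone. As with Sullivan models, infinitely many generators may be needed.

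\subsection{The main theorem}

\begin{thm}\label{main}
Let $f$ be rationally $c$-connected, with $n\ge2(m-c)+2$. Then $\G_\phi$ is a Gysin model of the embedding, and so is every Gysin algebra $\G$ over $f$. Consequently, if $\gamma_i$ represents $c_i(\nu)$, then $\B(\G,\gamma)$ and $\overline\B(\G,\gamma)$ are models of $\wt W$, and the inclusion of $R$ models the blow-down map.
\end{thm}
\begin{proof}
Let $\G_1$ be a Gysin algebra over $f$. By Lemma \ref{recover}, we may assume that $\phi_1$ is surjective. Lemma \ref{compare} and Theorem \ref{filling} give quasi-isomorphisms $\overline A\to C\to C(\G_1)$ over $D\to D(\G_1)$. The naturality of $\Gamma$ and Lemma \ref{recover} then give quasi-isomorphisms of Gysin algebras
$$\G_\phi\longrightarrow\Gamma(C(\G_1)\to D(\G_1))\longrightarrow\G_1.$$
Their composite restricts to $\alpha$ on $R$ and to $\beta$ on $Q$, so it respects the identifications in cohomology. The Gysin algebra $\G_\phi$ does not depend on $\G_1$. Applying this to both $\G$ and $\G(f)$ proves the first assertion. The second follows from Theorem \ref{alldim}.
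\end{proof}

This proves Theorem \ref{B}(i). It contains the theorem of \cite{LS3}. There $Q^{\ge m+2}=0$ and $2k\ge m+3$, so $\phi\phi^!=0$ and \eqref{self} is automatic.

\begin{cor}\label{formal}
In the range of Theorem \ref{main}, if $H^*(f)$ is a model of $f$, then $\wt W$ is formal.
\end{cor}
\begin{proof}
Take $\G=(H^*(W),H^*(V),f^*,f^!)$. Then $\overline\B(\G,\gamma)$ has zero differential.
\end{proof}

\section{Optimality of the range}

In this section $k\ge2$, $c\ge0$, and \eqref{range} fails. Put
$$p=c,\qquad p'=m-2k+1-c,\qquad s=m-p,\qquad s'=m-p'.$$
Then $p'\ge p$, $s=2k-1+p'$, $s'=2k-1+p$ and $s+s'=n-1$. The manifold
$$W=(S^{p+1}\times S^{n-p-1})\,\#\,(S^{p'+1}\times S^{n-p'-1})$$
is $c$-connected. Since $m>c$, every embedding $S^m\to W$ is rationally $c$-connected. We construct a knot in $W$, find a Massey product in its complement, and compare its blow-up with that of the trivial knot.

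\subsection{The knot}

Take a Hopf link $S^s\sqcup S^{s'}\subset S^n$. Using the standard framings, thicken its components to disjoint copies of $S^s\times D^{p+1}$ and $S^{s'}\times D^{p'+1}$, and join these by a $1$-handle. The result is an $(m+1)$-dimensional submanifold $F_0\simeq S^s\vee S^{s'}$ with trivial normal bundle. Its boundary $V_0$ contains spheres $\Sigma=S^s\times\{*\}$ and $\Sigma'=S^{s'}\times\{*\}$ with linking number $\pm1$.

Choose disjoint small charts around a meridian disc of each of the two pieces. The first chart is $\BR^{p+1}\times\BR^s\times\BR^{2k-1}$. It meets $F_0$ in $D^{p+1}\times\BR^s\times0$, and we arrange that $F_0$ is framed there by the last factor. The sphere $S^p=\bd D^{p+1}$ has a standard thin tubular neighbourhood, which meets the triple $(S^n,F_0,V_0)$ in
$$S^p\times(D^{n-p},D_-^{s+1},D^s).$$
Here $D_-^{s+1}$ is a half-disc with flat face $D^s$. Replace this by
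$$D^{p+1}\times(S^{n-p-1},S^s_-,S^{s-1}),$$
where $S^s_-$ is the corresponding hemisphere. Do the same in the second chart.

These surgeries turn $S^n$ into $W$. They attach a handle to each piece of $F_0$, and so turn $F_0$ into a submanifold $F$ diffeomorphic to $(S^s\times S^{p+1})\#(S^{s'}\times S^{p'+1})$ minus an open disc. Its boundary is a sphere $V=S^m$. Let $f_1\colon S^m\to W$ be the inclusion.

\begin{lemma}\label{knot}
The embedding $f_1$ is nullhomotopic and has trivial normal bundle.
\end{lemma}
\begin{proof}
The framing of $F_0$ extends over the handles, so $F$ and $\bd F$ have trivial normal bundles.

The inclusion $\bd F\to F$ is a sum of two Whitehead products. One has the core $S^s\times0$ as a factor, and the other has the core $S^{s'}\times0$. Each core can be pushed in the $\BR^{2k-1}$ direction, without meeting the tubes, off a ball in its chart that contains the tube. It then lies in $S^n$ minus two balls, which is homotopy equivalent to $S^{n-1}$. As $s,s'<n-1$, both cores are nullhomotopic in $W$. Hence so is $f_1$.
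\end{proof}

\begin{lemma}\label{massey}
The complement $X=W\setminus V$ has a nontrivial triple Massey product.
\end{lemma}
\begin{proof}
Let $X_0\subset X$ be the part outside the two open surgery regions. It is a deformation retract of $S^n\setminus V_0$. Since $S^{n-p-1}\setminus S^{s-1}\simeq S^{2k-1}$, excision gives
\begin{equation}\label{exc}
H^*(X,X_0)=H^*\big((D^{p+1},S^p)\times S^{2k-1}\big)\oplus H^*\big((D^{p'+1},S^{p'})\times S^{2k-1}\big).
\end{equation}
Let $\sigma\in\Apl^{p+1}(X,X_0)$ be a cocycle representing the bottom generator of the first summand. Since $V$ is nullhomologous, there is a cocycle $\omega\in\Apl^{2k-1}(X)$ taking the value $1$ on a meridian of $V$. Then $\sigma\omega$ represents the top generator of the first summand, up to sign.

Let $\mu\in H^{s'}(X_0)$ be the class given by the linking number with $\Sigma$. The attaching torus $S^p\times S^{2k-1}$ of the first surgery bounds $S^p\times D^{2k}$ in $S^n$, and this meets $\Sigma$ transversally in one point. So $\mu$ takes the value $\pm1$ on the torus. On the second attaching region $\mu$ vanishes, because the second chart misses $\Sigma$. Therefore the coboundary of $\mu$ in \eqref{exc} is $\pm[\sigma\omega]$.

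It follows that there is $\eta\in\Apl(X)$ with $d\eta=\sigma\omega$ whose restriction to $X_0$ represents $\pm\mu$. Since $\omega^2=0$, the cocycle $\eta\omega$ represents the Massey product $\langle[\sigma],[\omega],[\omega]\rangle$. Its restriction to $X_0$ represents $\pm\mu[\omega]$.

We evaluate this class in $S^n\setminus V_0\simeq X_0$ on the normal sphere bundle $\Sigma'\times S^{2k-1}$ of $V_0$ over $\Sigma'$. There $\mu$ extends over $\Sigma'\times D^{2k}$ and takes the value $\pm1$ on $\Sigma'$, while $[\omega]$ takes the value $\pm1$ on the fibre. So $\mu[\omega]\ne0$.

It remains to show that the indeterminacy $[\sigma]H^*(X)+H^{s'}(X)[\omega]$ restricts to zero on $X_0$. This is clear for the first term. For the second, use the exact sequence
$$H^{s'}(W)\to H^{s'}(X)\to H^{s'+1}(W,X)\cong H^p(S^m).$$
It shows that $H^{s'}(X)$ is spanned by classes from $W$, together with $[\omega]$ if $p=0$. We have $[\omega]^2=0$. The classes from $W$ vanish on $X_0$, because $X_0\to W$ factors through a space homotopy equivalent to $S^n\setminus(S^p\sqcup S^{p'})$. By Alexander duality, the cohomology of that space in degree $s'$ is $H_s(S^p\sqcup S^{p'})$, which is zero since $s>p'\ge p$.
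\end{proof}

\subsection{The two blow-ups}

Let $f_0\colon S^m\to W$ be the trivial knot in a ball. Trivialize the normal bundles of $f_0$ and $f_1$ compatibly with fixed orientations of $S^m$ and $W$, and give them the resulting complex structures. Let $\wt W_0$ and $\wt W_1$ be the blow-ups.

The next lemma is well known for simply connected manifolds. We include a proof because the case $c=0$ requires it in general.

\begin{lemma}\label{sum}
The connected sum of two formal closed connected oriented $n$-manifolds, with $n\ge2$, is formal.
\end{lemma}
\begin{proof}
The wedge $M\vee M'$ of the two manifolds is formal. Choose quasi-isomorphisms from a Sullivan algebra $A$ to $\Apl(M\vee M')$ and to $H^*(M\vee M')$ that agree in cohomology. The collapse map $M\#M'\to M\vee M'$ is surjective in cohomology and injective in degrees below $n$. So $\Apl(M\#M')$ and $H^*(M\#M')$ are $(n-1)$-connected fillings of $A\to0$, for the same form $\eps$. Apply Theorem \ref{filling}.
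\end{proof}

\begin{thm}\label{sharp}
The blow-up $\wt W_0$ is formal, and $\wt W_1$ is not.
\end{thm}
\begin{proof}
The manifold $\wt W_0$ is the connected sum of $W$ with the blow-up of $S^n$ along the standard $S^m$. The embedding $S^m\subset S^n$ is nullhomotopic, so it is modelled by its map in cohomology. It is also rationally $m$-connected. Its blow-up is therefore formal by Corollary \ref{formal}. Products of spheres are formal, so $\wt W_0$ is formal by Lemma \ref{sum}.

For $f_1$, let $\G=\G(f_1)$ and $\B=\B(\G,0)$. Consider
$$E=(\B\otimes\Lambda y,\ dy=x),\qquad |y|=1.$$
Killing $x$ and $y$ gives a CDGA map $E\to C(\G)$. Since $k\ge2$, it has the CDGA section
$$r+zq\longmapsto r+(z-yx^{k-1})q.$$
By Lemmas \ref{compl} and \ref{massey}, $C(\G)$ has a nontrivial triple Massey product. Since $C(\G)$ is a retract of $E$, so does $E$.

Suppose that $\wt W_1$ is formal. By Theorem \ref{alldim} and (F2), $E$ is then weakly equivalent to $(H\otimes\Lambda y,\ dy=x)$, where $H=H^*(\B)$. Let $v$ and $w$ be the orientation classes of $S^m$ and $W$. The algebra $H$ is the direct sum of $H^*(W)$ and the span of the $x^i$ and $vx^i$ for $1\le i<k$. Since $f_1$ is nullhomotopic,
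$$H^+(W)\cdot x=H^+(W)\cdot vx=0,\qquad x^k=0,\qquad vx^k=-w.$$

Let $S\subset H\otimes\Lambda y$ be spanned by
$$H^*(W),\quad yH^+(W),\quad vx,\quad yx^{k-1},\quad yvx^{k-1}.$$
This is a sub-CDGA. The quotient complex has a basis consisting of the pairs $yx^i\mapsto x^{i+1}$ for $0\le i\le k-2$ and $yvx^i\mapsto vx^{i+1}$ for $1\le i\le k-2$. So it is acyclic. The only nonzero differential in $S$ is $d(yvx^{k-1})=-w$, and these two elements annihilate $S^+$. They therefore span an acyclic ideal, and the quotient of $S$ by it has zero differential. So $E$ is formal, which contradicts the existence of the Massey product.
\end{proof}

Together with Lemma \ref{knot}, this proves Theorem \ref{B}(ii). For $c\ge1$ both blow-ups are simply connected, by van Kampen's theorem, and their rational homotopy types differ.

\section{Applications}

\subsection{Complements in even codimension}

The proof that $\G_\phi$ is a Gysin model did not use the complex structure. Combining it with Lemma \ref{compl} gives the following.

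\begin{cor}\label{square}
Let $f\colon V\to W$ be a rationally $c$-connected embedding of closed oriented manifolds of positive even codimension, with $2c\ge2m-n+2$. Then a model of the square formed by $\bd T$, $T$, $B$ and $W$ can be constructed from any model of $f$ and the orientation classes.
\end{cor}

Under the unknotting condition, the determination of the whole square was left open in \cite{LS1}. The corollary settles this for smooth submanifolds of even codimension. Its range is optimal in codimension at least four. Indeed, the square and the Chern classes determine the blow-up as the pullback $C(\G)\times_{D(\G)}P$, and more directly, the complement of the knot $f_1$ is not formal by Lemma \ref{massey}, whereas that of $f_0$ is homotopy equivalent to a wedge of spheres.

\subsection{Blow-ups of projective space}

Let $V$ be connected of dimension $m\le N$, and let $f\colon V\to\CP^N$ be an embedding with complex normal bundle. Then \eqref{range} holds with $c=1$. Choose a model $Q$ of $V$ with $Q^0=\BQ$ and $Q^{>m}=0$, for instance a truncated minimal model. Regard $\int_V$ as a linear form on $Q$ that vanishes outside degree $m$.

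Let $R=\BQ[a]/(a^{N+1})$, with $|a|=2$ and $a^N$ the orientation class. Let $\omega\in Q^2$ be a cocycle representing $f^*a$, and define
$$\phi(a)=\omega,\qquad\phi^!(q)=\sum_{j\ge0}\Big(\int_Vq\,\omega^j\Big)a^{N-j}.$$

\begin{cor}
If $\gamma_i\in Q$ represents $c_i(\nu)$, then $\overline\B((R,Q,\phi,\phi^!),\gamma)$ is a model of the blow-up of $\CP^N$ along $V$. In particular, if $V$ is formal, then so is the blow-up.
\end{cor}
\begin{proof}
Since $H^{2N+1}(V)=0$, a map from the minimal model of $\CP^N$ to $Q$ is determined up to homotopy by its effect on $H^2$. So $\phi$ is a model of $f$. The map $\phi^!$ is an $R$-linear chain map, and it induces $f^!$. Equation \eqref{self} holds for $q\in Q^0=\BQ$ by definition. For $|q|>0$ both sides have degree greater than $2k\ge m$, so they vanish. Apply Theorem \ref{main}. If $V$ is formal, take $Q=H^*(V)$.
\end{proof}

This covers McDuff's blow-up of $\CP^5$ along the Kodaira--Thurston $4$-manifold \cite{McD}. For that manifold, the model of \cite{LS3} requires $N\ge6$.

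Outside the range \eqref{range}, we have not classified the Gysin algebras over a given map. This suggests the following problem.

\medskip\noindent{\bf Question:} Outside the range \eqref{range}, which Gysin algebras over $f$ are Gysin models of smooth embeddings homotopic to $f$?

\end{document}
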